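\documentclass[prb,onecolumn,amsmath,amssymb]{revtex4-2}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ord}[1]{{\cal O}(#1)}

\begin{document}

\title{Ground state energy of metals at nearly optimal cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Energy Renormalization Group is combined with a random blocking in real space. We prove that this gives the ground state energy per cell of any finite range tight-binding Hamiltonian, with or without a gap, to accuracy $\eps$ and for all fillings at once. The cost does not depend on the size of the system: it is $\ord{\eps^{-2}}$ in one and two dimensions and $\ord{\eps^{-2}\ln^3(1/\eps)}$ in three. For large systems no algorithm can do better than order $\eps^{-2}$, even for insulators.
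\end{abstract}

\maketitle

\section{Introduction}

Metals are expensive to compute because a fine resolution in energy calls for a long length. States within $\delta$ of the Fermi level correlate cells a distance $1/\delta$ apart, and at zero temperature nothing bounds this distance. These states, however, carry little energy. In this paper we ask how much work they require if the goal is the ground state energy of $N$ cells with an error $\eps$ per cell.

The Energy Renormalization Group of Baer and Head-Gordon~\cite{BHG} separates the scales by means of a telescopic series of shells which close in on the Fermi level. Kenoufi and Polonyi~\cite{KP} added a Feshbach self-energy to account for the states discarded at each step. Their method costs $\ord{N^2}$, or $\ord{N\ln^2N}$ when the resolvent in the self-energy is replaced by a constant. It has no error bound, and its error on the longest chain tested was $1.6\%$. They left open how the cost depends on the number of low energy modes, which grows with the volume in a metal.

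Several methods with controlled errors are now available. Pole expansion with selected inversion~\cite{PEXSI} costs $N$, $N^{3/2}$ and $N^2$ in dimensions $d=1,2,3$, up to logarithms. It becomes linear in $N$ when truncated at the decay length of the Green function~\cite{Etter}. Chebyshev expansions applied to random vectors~\cite{KPM,sDFT} cost $N/\eps$ for large $N$~\cite{BKM}. Localized and randomized methods are compared, and combined, in Ref.~\cite{MB}. The dependence on $N$ can be removed by sampling diagonal matrix elements~\cite{CKSV,EHL}. For the spectral density of a general graph the price is exponential in $1/\eps$, and necessarily so~\cite{LLY}. On a lattice one element of a polynomial of degree $1/\eps$ costs $\eps^{-d-1}$~\cite{local}, and $\eps^{-2}$ elements are sampled.

The closest works use multilevel Monte Carlo~\cite{Giles}. References~\cite{HT,temper,QC} telescope in the degree of the polynomial or in the temperature, and act on the whole system. Plech\'a\v{c} and von Schwerin~\cite{PS} telescope in the size of a random supercell, comparing it with its own quarters, with rates of convergence estimated empirically. We use both of these ideas, in the manner of multi-index Monte Carlo~\cite{MIMC}.

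What we add is a bound on the two truncations taken together, and an algorithm built on it. Cutting the lattice into cubes of side $\ell$ changes the contribution per cell of a shell of width $\delta$ by at most $\ord{\delta/\ell}$, for every Hamiltonian. The side needed for this shell is therefore about $\min(1/\delta,\delta/\eps)$. It never exceeds $\eps^{-1/2}$, and it \emph{decreases} again for the shells nearest to the Fermi level. The same bound controls the statistical noise. The resulting cost is $\ord{\eps^{-2}}$ for $d\le2$ and $\ord{\eps^{-2}\ln^3(1/\eps)}$ for $d=3$, however many low energy modes there are. Order $\eps^{-2}$ is unavoidable. Table~\ref{tab} compares these costs with the earlier ones.

\begin{table}[h]
\caption{\label{tab}Cost of an error $\eps$ per cell at zero temperature, for $N\ge\eps^{-2}$, with logarithms omitted. Nothing is assumed about the spectrum, so the first five lines use the degree, inverse temperature or length of order $1/\eps$ which the usual error bounds then require.}
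\begin{ruledtabular}
\begin{tabular}{lcc}
Method&$d=2$&$d=3$\\ \hline
Pole expansion and selected inversion~\cite{PEXSI}&$N^{3/2}$&$N^2$\\
The same, truncated in space~\cite{Etter}&$N\eps^{-1}$&$N\eps^{-3}$\\
Chebyshev expansion on random vectors~\cite{BKM}&$N\eps^{-1}$&$N\eps^{-1}$\\
Sampling of diagonal elements~\cite{EHL,local}&$\eps^{-5}$&$\eps^{-6}$\\
A single Chebyshev recursion on one cube of side $1/\eps$&$\eps^{-3}$&$\eps^{-4}$\\ \hline
This work, deterministic (Appendix~\ref{det})&$N\eps^{-1/2}$&$N\eps^{-3/2}$\\
This work, randomized (Sec.~\ref{rg})&$\eps^{-2}$&$\eps^{-2}$\\
Lower bound for any method (Sec.~\ref{opt})&$\eps^{-2}$&$\eps^{-2}$
\end{tabular}
\end{ruledtabular}
\end{table}

Section~\ref{dm} defines the problem. The effect of cutting the lattice is bounded in Sec.~\ref{near}, and the energy shells are constructed in Sec.~\ref{foe}. Section~\ref{rg} contains the algorithm, its analysis and the lower bounds. A deterministic version and a solvable model are treated in the Appendices.

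\section{Density matrix and energy}\label{dm}

Let $\Lambda\subset\mathbb Z^d$ be a rectangular box of $N$ cells, with $d=2$ or $3$. A chain is a box of width one in $d=2$. Each cell carries at most $b$ orthonormal orbitals, spin included, and the total number $D$ of orbitals is given. The Hamiltonian is a Hermitian matrix whose blocks $H_{xy}$ satisfy
\be\label{class}
\|H\|\le1,\qquad H_{xy}=0\quad\text{if}\quad\max_i|x_i-y_i|>1 .
\ee
A model with bounded hopping of finite range and a bounded density of orbitals takes this form after a choice of the cell and of the energy unit. Periodic boundary conditions are included: merging the coordinates $x_i$ and $L_i-1-x_i$, where $L_i$ is the period, folds the torus onto a box and multiplies $b$ by at most $2^d$. We assume no gap, no bound on the density of states and no homogeneity.

We count as one operation an arithmetic step, an elementary function, the reading of a matrix element, or the drawing of a random cell or sign. The letter $C$ and the symbol $\cal O$ denote constants which do not depend on $H$, $N$, $\eps$ or the chemical potential. They are bounded by a fixed polynomial in $b$.

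Let $\lambda_1\le\dots\le\lambda_D$ be the eigenvalues of $H$. The ground state energy of $N_e$ electrons is the minimum of $\Tr\rho H$ over density matrices $0\le\rho\le1$ of trace $N_e$, that is, $E(N_e)=\sum_{i\le N_e}\lambda_i$. It is convenient to work with the pressure
\be
P(\mu)=\frac1N\max_{0\le\rho\le1}\Tr\rho(\mu-H)=\frac1N\Tr(\mu-H)_+ ,
\ee
where $y_+=\max(y,0)$. We have $NP(\mu)\ge\sum_{i\le N_e}(\mu-\lambda_i)$, with equality when $\mu$ is the Fermi level. Therefore
\be\label{legendre}
\frac{E(N_e)}N=\max_{|\mu|\le1}\Big[\mu\frac{N_e}N-P(\mu)\Big].
\ee
The slope of the bracket lies between $-b$ and $b$. A table of $P$ with error $C\eta$, on a grid of spacing $\eta$, thus gives $E(N_e)/N$ with error $C\eta$ for every $N_e$.

\section{Nearsightedness without a gap}\label{near}

Linear scaling methods usually rest on the decay of the density matrix~\cite{Kohn,Goedecker}. We rely instead on the interlacing of eigenvalues, a standard tool in the theory of the density of states~\cite{BS}.

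Let $A$ and $A'$ be Hermitian $n\times n$ matrices with spectra in $[-1,1]$, and let $R$ be the rank of $A-A'$. Let $\nu_A(\lambda)$ count the eigenvalues of $A$ which do not exceed $\lambda$. The span of the corresponding eigenvectors meets the kernel of $A-A'$ in dimension at least $\nu_A(\lambda)-R$. The min-max principle gives $\nu_{A'}\ge\nu_A-R$, and by symmetry $|\nu_A-\nu_{A'}|\le R$. For a polynomial $g$ we have $\Tr g(A)=ng(1)-\int_{-1}^1g'\nu_A\,d\lambda$, so that
\be\label{rank}
|\Tr g(A)-\Tr g(A')|\le R\,V(g),\qquad V(g)=\int_{-1}^1|g'(\lambda)|\,d\lambda .
\ee

We tile $\mathbb Z^d$ with translated copies of $\Lambda$, each carrying $H$, with no hopping between copies. For a cube $B$ of side $\ell=2^k$ let $H_B$ be the restriction of this periodic Hamiltonian to $B$. The cube may be larger than $\Lambda$. For $k\ge1$ let $H_B^\circ$ be obtained from $H_B$ by deleting the hopping between the $2^d$ subcubes of side $\ell/2$. Both matrices have norm at most one. They differ only in the rows of the cells next to the $d$ midplanes, so $R\le2db\,\ell^{d-1}$ and
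\be\label{cut}
\ell^{-d}\,\big|\Tr g(H_B)-\Tr g(H_B^\circ)\big|\le\frac{2db\,V(g)}{\ell}.
\ee
The degree of $g$ does not appear. The bound holds even when the matrix elements of $g(H_B)$ extend across the whole cube.

\section{Fermi Operator Expansion}\label{foe}

We now split the Chebyshev expansion~\cite{Goedecker,KPM} of $f(\lambda)=(\mu-\lambda)_+$ into shells with small $V(g)$. Put $\mu=\cos\phi$ with $0\le\phi\le\pi$, and $u(\theta)=f(\cos\theta)=\sum_{r\ge0}a_r(\phi)\cos r\theta$. The coefficients are elementary integrals over $\phi\le\theta\le\pi$,
\be
a_0=\frac{(\pi-\phi)\cos\phi+\sin\phi}\pi,\qquad a_1=-\frac{\pi-\phi+\sin\phi\cos\phi}\pi,
\ee
\be\label{ar}
a_r=\frac1{\pi r}\Big[\frac{\sin(r-1)\phi}{r-1}-\frac{\sin(r+1)\phi}{r+1}\Big],\qquad r\ge2 .
\ee

Fix an even, piecewise polynomial function $\chi$ with three continuous derivatives, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ outside $(-1,1)$. With $T_r(\cos\theta)=\cos r\theta$ we define
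\be
f_j=\sum_r\chi(2^{-j}r)\,a_r(\phi)\,T_r,\qquad g_1=f_1=a_0+a_1T_1,\qquad g_j=f_j-f_{j-1}\quad(j\ge2).
\ee
The shell $g_j$ has degree less than $2^j$, and $2^j$ plays the role of an inverse temperature.

Write $\chi(y)=\int K(t)e^{-iyt}dt$. The kernel $K$ is even, has integral one, and obeys $|K(t)|\le C(1+|t|)^{-3}$. Hence $\kappa=\int|tK(t)|\,dt$ is finite, and
\be\label{conv}
(f_j-f)(\cos\theta)=\int K(t)\,[u(\theta-2^{-j}t)-u(\theta)]\,dt .
\ee
Since $|u'|\le1$, we obtain on $[-1,1]$
\be\label{sup}
|f_j-f|\le\kappa2^{-j}.
\ee
The derivative $u'$ equals $\sin\theta$ where $\cos\theta<\mu$ and vanishes elsewhere. Its total variation over a period is at most $6$, of which $4$ comes from the sine and $2$ from the jumps. Thus $\int_0^{2\pi}|u'(\theta-y)-u'(\theta)|\,d\theta\le6|y|$. Differentiating Eq.~\eqref{conv} and integrating its modulus over $0\le\theta\le\pi$ gives $V(f_j-f)\le6\kappa2^{-j}$. For $j\ge2$ and all $|\mu|\le1$ it follows that
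\be\label{shell}
\max_{[-1,1]}|g_j|\le C2^{-j},\qquad V(g_j)\le C2^{-j}.
\ee
The second bound uses the fact that $f$ has a single kink. It fails for a general function of bounded slope.

For $j\ge2$ only the terms $2\le r<2^j$ occur in $g_j$. By Eq.~\eqref{ar}, $g_j$ is then a sine polynomial in $\phi$ of degree at most $2^j$.

\section{Renormalization group in energy and space}\label{rg}

In this section we prove the following result.

\emph{For every Hamiltonian of the class \eqref{class} and every $0<\eps<1/2$, the algorithm below returns a table of $\ord{1/\eps}$ numbers which, with probability at least $2/3$, determines all the energies $E(N_e)$, $0\le N_e\le D$, within $\eps N$ through Eq.~\eqref{legendre}. It reads $\ord{\eps^{-2}}$ matrix elements, in cubes of side $\ord{\eps^{-1/2}}$. It performs $\ord{\eps^{-2}}$ operations for $d\le2$ and $\ord{\eps^{-2}\ln^3(1/\eps)}$ for $d=3$.}

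We use $J=2h$ shells, with an integer $h\ge2$, and set $\eta=2^{-J}$. The error will be at most $C\eta$, so it is enough to take the smallest $h$ for which $C\eta\le\eps$.

\subsection{Blocking}

Let $B$ be a cube of side $2^k$ whose lowest corner is uniformly distributed in $\Lambda$. Brackets denote averages over the random choices of the algorithm; the Hamiltonian is fixed. Define
\be
\tau(g)=\frac1N\Tr g(H),\qquad\tau_k(g)=2^{-dk}\av{\Tr g(H_B)},\qquad\Delta_k=\tau_k-\tau_{k-1},
\ee
with $\tau_{-1}=0$. By periodicity, the Hamiltonian of each subcube of $B$ is distributed as that of a random cube of side $2^{k-1}$. Consequently
\be\label{G}
\Delta_k(g_j)=2^{-dk}\av{\Tr G_{jk}},\qquad G_{jk}=g_j(H_B)-g_j(H_B^\circ),
\ee
where the last term is omitted for $k=0$. Equations \eqref{cut} and \eqref{shell} give, for $j\ge2$ and for every position of the cube,
\be\label{mixed}
2^{-dk}\,|\Tr G_{jk}|\le C\sigma_{jk},\qquad\sigma_{jk}=2^{-j-k}.
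\ee
For $k=0$ this follows from the first bound of Eq.~\eqref{shell}.

\subsection{Fixed point}

The limit of the blocking can be found exactly from finitely many steps. Expand $\Tr g_j(H)$ in closed walks $\gamma=(x_0,x_1,\dots,x_r=x_0)$ with $r<2^j$. The weight $W(\gamma)$ is $\tr(H_{x_0x_1}\cdots H_{x_{r-1}x_0})$ times the coefficient of $\lambda^r$ in $g_j$, the empty product being the identity of the cell $x_0$. In the periodic system a walk of nonzero weight stays in one copy of $\Lambda$. Let $\omega_i(\gamma)<2^j$ be the difference between its largest and smallest $i$th coordinates. For $k\ge j$ the walk lies in exactly $\prod_i(2^k-\omega_i)$ cubes of side $2^k$. Counting the pairs of a walk and a cube containing it, up to translations by the periods, we find
\be\label{walk}
\tau_k(g_j)=\frac1N\sum_{\gamma\subset\Lambda}W(\gamma)\prod_{i=1}^d\big(1-2^{-k}\omega_i(\gamma)\big),\qquad k\ge j .
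\ee
This is the counting used in the finite lattice method of series expansions~\cite{dNE}.

The right hand side is a polynomial of degree at most $d$ in $2^{-k}$, with constant term $\tau(g_j)$. In particular $\tau_k(g_j)\to\tau(g_j)$, and summing Eq.~\eqref{mixed} gives
\be\label{tail}
|\tau(g_j)-\tau_k(g_j)|\le C2^{-j-k}\qquad\text{for all }k\ge0 .
\ee
Moreover, Richardson extrapolation is exact. Define $\alpha_i$ by
\be
\sum_{i=0}^d\alpha_iy^i=\prod_{m=1}^d\frac{2^my-1}{2^m-1}.
\ee
This polynomial equals $1$ at $y=1$ and vanishes at $y=2^{-1},\dots,2^{-d}$. Hence $\tau(g_j)=\sum_i\alpha_i\tau_{j+i}(g_j)$, or
\be\label{fixed}
\tau(g_j)=\sum_{k=0}^{j+d}w_{jk}\,\Delta_k(g_j),
\ee
where $w_{jk}=1$ for $k\le j$ and $w_{j,j+i}=\alpha_i+\dots+\alpha_d$. The last $d$ weights are $(2/3,\,8/3)$ for $d=2$ and $(22/21,\,8/21,\,64/21)$ for $d=3$.

We follow the wide shells to their fixed point and stop the narrow ones early, at
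\be\label{kj}
k_j=\begin{cases}j+d,&2\le j\le h,\\ h-\lfloor(j-h)/2\rfloor,&h<j\le J.\end{cases}
\ee
Note that $k_j\le j+d$ always, and that no side exceeds $2^{h+d}=2^d\eta^{-1/2}$. The quantity to be sampled is
\be\label{PJ}
P_J(\mu)=\tau(g_1)+\sum_{j=2}^J\sum_{k=0}^{k_j}w_{jk}\,\Delta_k(g_j).
\ee
By Eq.~\eqref{sup}, $P$ differs from $\tau(f_J)=\sum_{j\le J}\tau(g_j)$ by at most $b\kappa\eta$. The shells $j\le h$ are exact by Eq.~\eqref{fixed}. By Eq.~\eqref{tail} the shell $j=h+i$ has an error at most $C\eta2^{-i/2}$. Summing over $i$,
\be\label{bias}
\max_{|\mu|\le1}|P(\mu)-P_J(\mu)|\le C\eta .
\ee

\subsection{Projection on random vectors}

The trace in Eq.~\eqref{G} is estimated with one vector $z$ of independent random signs on the orbitals of $B$~\cite{Hutchinson},
\be
X_{jk}=2^{-dk}\,z^TG_{jk}\,z,\qquad\av{X_{jk}}=\Delta_k(g_j).
\ee
The estimate $\hat P$ is obtained from Eq.~\eqref{PJ} by replacing each $\Delta_k(g_j)$ with the mean of
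\be\label{M}
M_{jk}=j+\Big\lceil\eta^{-2}\min(j^4,J^2)\,2^{-(3j+5k)/2}\Big\rceil
\ee
independent copies of $X_{jk}$, each with a fresh cube and a fresh vector. In the first shell, $\tau(g_1)=a_0D/N+a_1\Tr H/N$, we replace $\Tr H/N$ by the mean of $\tr H_{xx}$ over $\eta^{-2}$ random cells.

The chemical potential is not needed during the sampling. For each copy the recursion $T_{r+1}(\lambda)=2\lambda T_r(\lambda)-T_{r-1}(\lambda)$ yields the numbers $z^T[T_r(H_B)-T_r(H_B^\circ)]z$ for $r<2^j$. This takes $C2^{j+dk}$ operations and reads $C2^{dk}$ matrix elements. The numbers are multiplied by $2^{-dk}w_{jk}[\chi(2^{-j}r)-\chi(2^{1-j}r)]/M_{jk}$ and accumulated in one array $m_r$, whose entries $m_0$ and $m_1$ come from the first shell. Then
\be
\hat P(\cos\phi)=\sum_{r<2^J}a_r(\phi)\,m_r ,
\ee
and tabulating this sum on a grid of spacing $\eta$ in $\mu$ takes $C\eta^{-2}$ operations.

The noise of the random vector is no larger than the bound \eqref{mixed}. For a fixed cube, $z^TG_{jk}z-\Tr G_{jk}$ is a polynomial of degree two in the signs, with mean zero and variance at most $2\Tr G_{jk}^2\le C2^{dk-2j}$. For $q\ge2$ the $L^q$ norm of a polynomial of degree two in independent signs is at most $q-1$ times its $L^2$ norm (hypercontractivity, Theorem 9.21 of Ref.~\cite{OD}). Since $d\ge2$ implies $2^{-j-dk/2}\le\sigma_{jk}$, this and Eq.~\eqref{mixed} give
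\be\label{mom}
\av{|X_{jk}-\av{X_{jk}}|^q}^{1/q}\le Cq\,\sigma_{jk}\qquad\text{for all }q\ge1 .
\ee

\subsection{Error and cost}

We use Bernstein's inequality in the following form (Proposition 2.7.1 and Theorem 2.8.1 of Ref.~\cite{V}). If the $Y_i$ are independent, have mean zero, and satisfy $\av{|Y_i|^q}^{1/q}\le qy_i$ for all $q\ge1$, then
\be\label{bern}
\Prob\Big(\Big|\sum_iY_i\Big|>t\Big)\le2\exp\Big[-c\min\Big(\frac{t^2}{\sum_iy_i^2},\frac t{\max_iy_i}\Big)\Big]
\ee
with an absolute constant $c>0$.

Introduce the tolerances
\be
\delta_{jk}^2=\eta^2\,2^{(k-j)/2}\max(j^{-3},\,jJ^{-2}).
\ee
Equation \eqref{M} says that $M_{jk}\ge j(1+\sigma_{jk}^2/\delta_{jk}^2)$, which implies
\be\label{alloc}
\frac{\sigma_{jk}^2}{M_{jk}}\le\frac{\delta_{jk}^2}j,\qquad\frac{\sigma_{jk}}{M_{jk}}\le\frac{\delta_{jk}}{2j}.
\ee
For $s\ge1$ with $2^s\le J$, collect the shells $2^s\le j<2^{s+1}$, $j\le J$, in one group. Let $e_s(\phi)$ be its contribution to $\hat P-P_J$, and let $\delta_s^2$ be the sum of its $\delta_{jk}^2$. The sum over $k\le j+d$ is geometric and the group has at most $2^s$ shells, so
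\be\label{budget}
\delta_s\le C\eta\,(2^{-s}+2^s/J),\qquad\sum_s\delta_s\le C\eta .
\ee
By Eq.~\eqref{mom}, each sample enters $e_s$ with $y_i=C\sigma_{jk}/M_{jk}$. Equation \eqref{alloc} gives $\sum_iy_i^2\le C2^{-s}\delta_s^2$ and $\max_iy_i\le C2^{-s}\delta_s$. For a large enough constant $C_1$ and each fixed $\phi$, Eq.~\eqref{bern} then yields
\be\label{point}
\Prob\big(|e_s(\phi)|>C_1\delta_s\big)\le2\exp(-4\cdot2^s).
\ee

It remains to make this uniform in $\phi$. By the last remark of Sec.~\ref{foe}, $e_s$ is a sine polynomial of degree at most $p_s=4^{2^s}$. Being odd, it obeys Eq.~\eqref{point} on the whole circle. A trigonometric polynomial of this degree satisfies $\max|e_s'|\le p_s\max|e_s|$. Hence $\max|e_s|$ is at most $(1-\pi/8)^{-1}<2$ times the maximum of $|e_s|$ over $8p_s$ equally spaced points. The probability that $|e_s|$ exceeds $C_1\delta_s$ at one of these points, for some $s$, is at most
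\be
\sum_{s\ge1}16\,(4/e^4)^{2^s}<0.1 .
\ee
The estimate of $\Tr H/N$ has standard deviation at most $b\eta$, so its error exceeds $4b\eta$ with probability at most $1/16$. Together with Eqs.~\eqref{bias} and \eqref{budget} this proves that
\be\label{final}
\max_{|\mu|\le1}|\hat P(\mu)-P(\mu)|\le C\eta
\ee
with probability greater than $2/3$. The statement about the energies follows from Eq.~\eqref{legendre}.

The number of operations is at most $C\sum_{jk}M_{jk}2^{j+dk}+C\eta^{-2}$. The term of Eq.~\eqref{M} proportional to $\eta^{-2}$ contributes
\be\label{cost}
\eta^{-2}\sum_{j\le J}\min(j^4,J^2)\sum_{k\le j+d}2^{-j/2+(d-5/2)k}\le
\begin{cases}C\eta^{-2}\sum_jj^42^{-j/2}\le C\eta^{-2},&d=2,\\ C\eta^{-2}J^3,&d=3.\end{cases}
\ee
The rest of Eq.~\eqref{M} amounts to at most $J+1$ samples for each pair $(j,k)$, and contributes $CJ\sum_j2^{j+dk_j}$. For $d=2$ we have $j+2k_j\le3h+4$, so this is at most $CJ^2\eta^{-3/2}\le C\eta^{-2}$. For $d=3$ we have $j+3k_j\le4h+9-|j-h|/2$, so it is at most $CJ\eta^{-2}$.

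To count the matrix elements read, we drop the factor $2^j$ from the cost of a sample. The sum \eqref{cost} becomes at most $C\eta^{-2}\sum_jj^42^{-j}$, and the remaining samples read at most $CJ^22^{3h}$ elements. Both are $\ord{\eta^{-2}}$. This completes the proof.

\subsection{Extensions}

The probability of failure falls below any given $p$ if we take the pointwise median of $\ord{\ln(1/p)}$ independent tables. The same run also gives the pressure at every temperature $T$ with error $C\eta$. Indeed,
\be
T\ln\big(1+e^{(\mu-\lambda)/T}\big)=\int\frac{(\mu+Tt-\lambda)_+}{4\cosh^2(t/2)}\,dt
\ee
expresses it as an average of $P$ with a probability density, and we know that $P(\mu)=0$ for $\mu\le-1$ and $P(\mu)=P(1)+(\mu-1)D/N$ for $\mu\ge1$.

A nonorthogonal basis, as used in \emph{ab initio} work, costs only further logarithms. Suppose that the blocks of $H$ and of the overlap matrix $S$ decay exponentially and that $S\ge s_0>0$, with known constants on which the cost may depend. Dropping the blocks beyond a distance $\ord{\ln(1/\eps)}$ gives matrices $H'$ and $S'$ within $\eps$ of $H$ and $S$ in norm. For small $\eps$ the spectrum of $S'$ lies in a fixed positive interval, on which a polynomial $Q$ of degree $\ord{\ln(1/\eps)}$ approximates $y^{-1/2}$ within $\eps$. Then $Q(S')H'Q(S')$ is within $\ord{\eps}$ of $S^{-1/2}HS^{-1/2}$ in norm, and so are its ordered eigenvalues. Its range is $\ord{\ln^2(1/\eps)}$, and each of its elements is computed in a number of operations polynomial in $\ln(1/\eps)$. After merging cells and rescaling it belongs to the class \eqref{class}, with $b$ polynomial in $\ln(1/\eps)$. The total cost is $\eps^{-2}$ times a power of $\ln(1/\eps)$.

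\subsection{Optimality}\label{opt}

The power $\eps^{-2}$ is forced by the classical bound on estimating a mean~\cite{CEG}. Let $\eps\le1/16$ and $N\ge\eps^{-2}$. Take two orbitals per cell, no hopping, and $H_{xx}=\operatorname{diag}(-v_x,v_x)$ with $v_x\in\{\frac12,1\}$. At half filling this is an insulator with a gap of at least one, and $E=-\sum_xv_x$.

Consider two ensembles in which the $v_x$ are independent and equal to $1$ with probability $\frac12\pm4\eps$. Then $-E/N$ has mean $\frac34\pm2\eps$ and variance at most $\eps^2/16$. It is closer than $\eps$ to its mean with probability at least $15/16$. An algorithm which has error at most $\eps N$ with probability $2/3$ therefore identifies the ensemble with probability at least $2/3-1/16>3/5$. The two distributions of the data it reads must then be more than $1/5$ apart in total variation.

Each new cell read, even if chosen adaptively, adds
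\be
8\eps\ln\frac{1+8\eps}{1-8\eps}\le256\,\eps^2
\ee
to the relative entropy of these distributions. By Pinsker's inequality the squared total variation distance is at most half the relative entropy. The algorithm must thus read at least $\eps^{-2}/3200$ cells in the worst case. Our number of matrix elements is optimal up to a constant for all $d\le3$, and so is our number of operations for $d\le2$.

The length $\eps^{-1/2}$ is also sharp. Appendix~\ref{ring} shows that any formula which, like Eq.~\eqref{PJ}, adds up contributions from cubes of side at most $\ell$ has an error of at least $\pi/[8(\ell+2)^2]$ per cell for some Hamiltonian.

\section{Conclusion}

We have given a form of the Energy Renormalization Group with a proven error bound for all finite range Hamiltonians. The effect of cutting the lattice on an energy shell is bounded by the product of the width of the shell and the surface to volume ratio of the cube. Narrow shells can therefore be treated in cubes much smaller than their correlation length, and expensive cubes need to be sampled only rarely. For the energy this answers the question raised in Ref.~\cite{KP}: the cost need not depend on the volume or on the number of low energy modes. In the worst case a large metal costs as much as a large insulator, up to a constant in one and two dimensions and a factor $\ln^3(1/\eps)$ in three.

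The result concerns the energy and the pressure per cell of a given one-particle Hamiltonian. It does not provide the density or the force at each atom, and so does not by itself replace a self-consistent calculation. The bounds are asymptotic, the constants have not been optimized, and no numerical test has been made. Two questions remain open: whether the logarithms in three dimensions are necessary, and what the optimal cost is when $N\ll\eps^{-2}$.

\appendix

\section{Deterministic version}\label{det}

Without random numbers the cost is at least proportional to $N$. In the model of Sec.~\ref{opt}, a method which leaves half of the cells unread has an error of at least $N/8$ on some input. We show that $E(N_e)$, for a given $N_e$, can be computed deterministically within $\eps N$ in
\be\label{detcost}
\ord{N\eps^{3/2-d}\ln^3(1/\eps)}
\ee
operations for $d=2,3$. The argument is a lattice version of the IMS localization formula~\cite{IMS}. The windows are those of the sine-square deformation~\cite{SSD}, which is known to suppress boundary effects in uniform systems.

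For an integer $L$ and $a\in\mathbb Z^d$, let $\xi_a$ be the operator of multiplication by $\prod_i\cos[\pi(x_i-La_i)/2L]$ on the cells with $\max_i|x_i-La_i|\le L$, and by zero elsewhere. For equal or neighboring cells the addition formula for the cosine gives
\be
\sum_a\xi_a(x)\xi_a(y)=\prod_i\cos\frac{\pi(x_i-y_i)}{2L}.
\ee
Thus $\sum_a\xi_a^2=1$, and with $A=\mu-H$ and $A'=\sum_a\xi_aA\xi_a$ we have $\|A-A'\|\le3^dd\pi^2/(8L^2)$. The functional $\Tr Y_+=\max_{0\le\rho\le1}\Tr\rho Y$ is subadditive and monotone in $Y$. Hence
\be
\Tr A_+-D\|A-A'\|\le\Tr A'_+\le\sum_a\Tr(\xi_aA\xi_a)_+\le\sum_a\Tr\xi_aA_+\xi_a=\Tr A_+ .
\ee
The function $\tilde P(\mu)=N^{-1}\sum_a\Tr(\xi_aA\xi_a)_+$ therefore satisfies $0\le P-\tilde P\le C/L^2$, and we take $L$ of order $\eps^{-1/2}$. It is convex, with slope between $0$ and $b$.

To evaluate it we use $y_+=(y+|y|)/2$ and, for $0<|y|\le2$,
\be
|y|=\frac2\pi\int_{-\infty}^\infty\frac{y^2e^t}{y^2+e^{2t}}\,dt=\frac{|y|}\pi\int_{-\infty}^\infty\frac{dt}{\cosh(t-\ln|y|)} .
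\ee
By Poisson summation the trapezoidal rule of step $\Delta t\le1$ has relative error $\ord{e^{-\pi^2/\Delta t}}$. The first integrand is at most $Ce^{-|t|}$. Thus $\ord{\ln^2(1/\eps')}$ nodes give a uniform error $\eps'$, and the rule is exact at $y=0$.

Each node requires the trace of $(\xi_aA\xi_a-ie^t)^{-1}$ on the support of $\xi_a$ in $\Lambda$, a box of $n_a\le(2L)^d$ cells. Nested dissection with selected inversion gives it in $\ord{n_a^{3/2}}$ operations for $d=2$ and $\ord{n_a^2}$ for $d=3$~\cite{ND,PEXSI,Etter}. This elimination is a sequence of exact Feshbach projections at a complex energy. It never breaks down, because every principal submatrix is invertible. Since $\sum_an_a\le2^dN$, one value of $\tilde P$ with error $\eps'$ costs $\ord{NL^{2d-3}\ln^2(1/\eps')}$.

Finally we maximize the concave function $\mu N_e/N-\tilde P(\mu)$ on $[-1,1]$. We evaluate it at the two trisection points of the current interval and discard the outer third next to the smaller computed value. By concavity this lowers the maximum by at most $2\eps'$. After $\ord{\ln(1/\eps)}$ steps the interval has length $\ord{\eps}$. Taking $\eps'$ of order $\eps/\ln(1/\eps)$ proves Eq.~\eqref{detcost}.

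\section{Tight-binding rings}\label{ring}

Given $\ell$, let $L$ be the even integer with $\ell<L\le\ell+2$. A row of $L$ cells with two orbitals each carries a ring of $2L$ orbitals, running out along the first orbitals and back along the second. Fill a box, whose length is a multiple of $L$, with disconnected rings of this kind. Give each bond the amplitude $\pm\frac12$.

The spectrum of a ring depends only on the product of its signs. The eigenvalues are $\cos(\pi m/L)$ if the product is $+1$ and $\cos[\pi(m+\frac12)/L]$ if it is $-1$, with $0\le m<2L$. If all rings have the same product, summing the negative eigenvalues gives the pressures
\be
P_+(0)=\frac1L\cot\frac\pi{2L},\qquad P_-(0)=\frac1{L\sin(\pi/2L)},
\ee
whose difference is
\be\label{ringdiff}
P_-(0)-P_+(0)=\frac1L\tan\frac\pi{4L}\ge\frac\pi{4L^2}.
\ee
Choose the signs uniformly at random, subject to the prescribed product on each ring. A cube of side at most $\ell$ misses a bond of every ring, so $H_B$ has the same distribution for the two products. Any expression $\sum_BF_B(H_B)$ over such cubes, with arbitrary functions $F_B$, then has the same mean in the two ensembles. For some Hamiltonian it must differ from $P(0)$ by at least half of the difference \eqref{ringdiff}, hence by at least $\pi/[8(\ell+2)^2]$.

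\end{document}
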